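\documentclass{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\step#1{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\LARGE \bf Mellin Summation and Convergence of the High-Temperature
Expansion at Any Number of Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Mellin method for high-temperature expansions is extended from one loop
to arbitrary massive Feynman diagrams. The series is proved to converge, in
every dimension and at each order in $\epsilon$, whenever an explicit
combination of masses and external momenta lies below the lowest non-zero
Matsubara frequency. For the $L$-loop banana diagram the one-loop range
$m<2\pi T$ survives through three loops, while for $L\geq4$ the radius of
convergence is exactly $m=4\pi T/\sqrt{(L+1)(L-3)}$.
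\end{abstract}

\section{Method}

Massive thermal diagrams are usually expanded in $m/T$ by separating hard
momenta from soft ones, as in dimensional reduction \cite{dr}. At one loop the
whole series is known \cite{hw}. Bedingham \cite{bed} obtained it for general
dimension, exponent and frequency numerator from a Mellin transform, and his
coefficients show that it converges for $m<2\pi T$. For the two-loop sunset,
Ekstedt and L\"ofgren \cite{el} found all terms odd in $T$ and reduced the
remaining series to massless sum-integrals, which have since been evaluated
\cite{dns}. For the three-loop basketball the first few terms are known
\cite{bask}. At zero temperature the analogous large-mass expansion is a
proven asymptotic expansion \cite{smi}, its radius of convergence is stated to
be non-zero in \cite{smi2}, and a Mellin derivation of the regions is given in
\cite{pol}. We know of no result beyond one loop which says whether, or where,
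the thermal series converges. This paper gives the series for every diagram,
together with an explicit domain of convergence.

Let $G$ be a connected graph with $V$ vertices, $N$ oriented lines and
$L\geq1$ loops. Multiple lines and self-loops are allowed. Line $e$ has mass
$m_e$, exponent $\sigma_e$ and frequency $\omega_e\in2\pi T(\mathbb Z+\phi_e)$.
Here $\phi_e=0$ for bosons and $1/2$ for fermions, although any real value
will do. We assume $m_e>0$ if $\phi_e\in\mathbb Z$ and $m_e\geq0$ otherwise.
A \emph{mode} $\omega$ is a choice of frequencies conserved at every vertex.
A real spatial momentum $z{\bf q}_v$ enters at vertex $v$, with
$\sum_v{\bf q}_v=0$. For a polynomial $P$ of degree $g$ we study
\be
I(z)=T^L\sum_\omega\int\prod_{i=1}^L\frac{d^d{\bf k}_i}{(2\pi)^d}\,
\frac{P(\omega)}{\prod_e({\bf p}_e^2+\omega_e^2+z^2m_e^2)^{\sigma_e}} .
\label{I}
\ee
The physical value is $z=1$, and the high-temperature expansion is the
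expansion about $z=0$. Let $\omega_*$ be the smallest non-zero $|\omega_e|$
allowed on any line. Thus $\omega_*=2\pi T$ for bosons alone, and
$\omega_*=\pi T$ when fermions are present. Put
\be
M^2=\max_C\Big[\max_{e\in C}m_e^2+\frac14\Big(\sum_{e\notin C}m_e
+\frac12\sum_v|{\bf q}_v|\Big)^2\Big],
\label{M}
\ee
where $C$ runs over the cycles of $G$. We shall prove convergence for
$|z|M<\omega_*$.

Steps (a)--(c) derive the series and show that it converges for small $z$.
Step (d) shows that the radius may then be estimated at convenient real values
of $d$ and $\sigma$. Steps (e)--(g) make that estimate in position space.

\step{(a) Sectors.}
With $y=z^2$ and ${\cal N}=T^L(4\pi)^{-dL/2}/\prod_e\Gamma(\sigma_e)$, the
integral is defined for complex $d$ by its Schwinger form
\be
I={\cal N}\int_0^\infty\prod_e\alpha_e^{\sigma_e-1}d\alpha_e\;
U^{-d/2}e^{-yW}\,\Theta,\qquad
\Theta=\sum_\omega P(\omega)e^{-\sum_e\alpha_e\omega_e^2}.
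\label{schw}
\ee
Here $W=\sum_e\alpha_em_e^2+F/U$, and $U,F$ are the Symanzik polynomials of
the massless graph with momenta ${\bf q}_v$. For a set of lines $\gamma$ with
$L(\gamma)$ loops write
\[
w(\gamma)=\sum_{e\in\gamma}\sigma_e-\frac d2L(\gamma).
\]

Divide the integration range into Hepp sectors \cite{hepp}. In the sector
$\alpha_1\leq\dots\leq\alpha_N$ put $t_i=\alpha_i/\alpha_{i+1}$ and
$w_i=w(\{1,\dots,i\})$. Call a line a \emph{chord} if it closes a cycle with
earlier lines. The other lines form a spanning tree. The product of the chord
parameters is the dominant monomial of $U$, and each monomial of $F$ is some
$\alpha_e$ times a monomial of $U$. Hence
\be
\prod_e\alpha_e^{\sigma_e-1}d\alpha_e\,U^{-d/2}
=\alpha_N^{w_N-1}d\alpha_N\prod_{i<N}t_i^{w_i-1}dt_i\;u(t)^{-d/2},
\qquad W=\alpha_Nf(t),
\label{sector}
\ee
where $u$ and $uf$ are polynomials, with $u\geq1$ and $f\geq m_N^2$ on the
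unit cube.

The chord frequencies are independent summation variables. The frequency of a
tree line $i$ is a signed sum of those of chords $c>i$. For $y>0$ it follows
that, for some $b>0$,
\[
|\Theta|e^{-yW}\leq{\rm const}\cdot e^{-b\alpha_N}
\prod_c(1+\alpha_c^{-1/2})^{1+g}.
\]
So (\ref{schw}) converges and is holomorphic for $\Re y>0$ and $(d,\sigma)$ in
the convex set
\[
\Omega=\{\Re w(\gamma)>(1+g)L(\gamma)/2\ \mbox{ for all }\gamma\neq\emptyset\}.
\]
If all $\Re\sigma_e>0$, this includes all sufficiently negative $\Re d$.
Dimensional regularization is the continuation in $d$ from there.

The mode $\omega=0$, if present, gives a pure power $y^{-w(G)}$. We sort the
other modes by the last line $h$ with $\omega_h\neq0$, which must be a chord.
Their sum $\Theta_h$ depends only on $a=\alpha_h$ and $t_1,\dots,t_{h-1}$. We
claim that for some integer $J\geq0$
\be
\Theta_h=(a\,t_1\cdots t_{h-1})^{-J}\,
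\psi(\sqrt a,\sqrt{t_1},\dots,\sqrt{t_{h-1}}),
\label{theta}
\ee
where $\psi$ is smooth on $[0,1]^h$, and where for $a\geq1$ both $\psi$ and
each of its derivatives in the $\sqrt{t_i}$ are
${\cal O}(e^{-\omega_*^2a/4})$.

The proof is a Poisson summation within the sector, a device used for
numerical work in \cite{chala}. Put $\varepsilon_c=\sqrt{\alpha_c}$ and
$Y_c=\varepsilon_c\omega_c$. The exponent in $\Theta$ becomes a quadratic form
$Q(Y)\geq|Y|^2$ whose coefficients are polynomials in the $\sqrt{t_i}$. Up to
powers of the $\varepsilon_c$, each monomial of $P$ gives a summand $S(Y)$
which is a monomial times $e^{-Q}$. The sum over all modes supported on the
first $h$ lines is either empty or equal to
\[
\sum_\omega S(Y)=\prod_c\frac1{2\pi T\varepsilon_c}
\sum_{l}e^{2\pi i\,l\cdot\phi}\,
\widehat S\big((l_c/T\varepsilon_c)_c\big),
\]
with $l$ an integer vector. The Fourier transform $\widehat S$ and its
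derivatives in the $\sqrt{t_i}$ are Schwartz functions, uniformly in $t$. A
derivative in $\varepsilon_c$ acts only on terms with $l_c\neq0$, and there
the factor $1/\varepsilon_c\leq|l_c|/\varepsilon_c$ is absorbed by the decay
of $\widehat S$. Thus the sum over $l$ is smooth for $\varepsilon_c\geq0$,
with derivatives of polynomial growth.

For $a\leq1$ we obtain (\ref{theta}) by subtracting the corresponding sum for
$h-1$ lines. For $a\geq1$ we transform only the chords $c<h$. Since
$Q\geq|Y|^2$, all bounds then carry a factor $e^{-a\omega_h^2/2}$, and summing
over $\omega_h\neq0$ proves the claim.

A single mode plainly obeys (\ref{theta}) as well. Steps (b)--(d) therefore
remain valid if finitely many modes are deleted from (\ref{I}).

\step{(b) The Mellin transform.}
Let $I_h$ be the contribution of $\Theta_h$ in one sector. Take
$(d,\sigma)\in\Omega$ with all $\Re w_i>J+1$. Suppose first that $h<N$. Line
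$N$ then carries zero frequency, so $m_N>0$ and $f>0$. The Mellin transform
${\cal M}(s)=\int_0^\infty y^{s-1}I_h\,dy$ is
\be
{\cal M}(s)={\cal N}\,\Gamma(s)\int_0^\infty\frac{da}{a}\,a^{w_N-s}
\int\prod_{i<h}t_i^{w_i-1}dt_i\prod_{h\leq i<N}t_i^{s+w_i-w_N-1}dt_i\;
\frac{\Theta_h}{u^{d/2}f^{s}} .
\label{mellin}
\ee
It converges absolutely near $\Re s=\Re w_N-J-1/2$, where we place the
inversion contour.

Choose $0<\delta<1$ so that, when every $t_i$ is within $2\delta$ of $[0,1]$,
the functions $u$ and $f$ are holomorphic and non-zero, with arguments at most
$\pi/4$ in modulus. For $i\geq h$ we continue the $t_i$-integral by
\be
\int_0^1t^{x-1}\varphi(t)\,dt=\sum_{l\geq0}\frac{\varphi_l\,\delta^{x+l}}{x+l}
+\int_\delta^1t^{x-1}\varphi(t)\,dt ,
\label{cont}
\ee
where the $\varphi_l$ are Taylor coefficients. By Cauchy's estimate this is at
most
\[
{\rm const}\cdot\delta^{-|\Re x|}\sup|\varphi|\big/
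\min\big(1,{\rm dist}(x,\{0,-1,\dots\})\big).
\]
So the only poles to the left of the contour are at
\be
s=w_N-w_j-k,\qquad h\leq j\leq N,\quad k=0,1,2,\dots,
\label{poles}
\ee
those with $j=N$ coming from $\Gamma(s)$. They are simple where the entire
function
\[
D(d,\sigma)=\prod_{\gamma\subsetneq\gamma'}
\sin2\pi\big(w(\gamma')-w(\gamma)\big)
\]
is non-zero. The product includes $\gamma=\emptyset$.

Now move the contour to $\Re s=-s_0-k$, with $s_0\in(0,1)$ chosen so that these
lines miss the poles. Below, $B$ denotes constants \emph{independent of $d$
and $\sigma$}, while the constants $A$ may depend on them. On the new contour:
\begin{itemize}
\item the $t$-integrals and $f^{-s}$ contribute at most $AB^ke^{\pi|\Im s|/4}$;
\item the $a$-integral contributes at most $AB^kk!$, by (\ref{theta});
\item $|\Gamma(s)|\leq|\Gamma(-s_0+i\Im s)|/k!$.
\end{itemize}
The product decays exponentially in $\Im s$, as it does throughout any
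vertical strip, and this justifies the shift. The remaining integral is
${\cal O}((By)^k)$. Hence for $y<1/B$ the function $I_h$ equals the sum of the
residues of $y^{-s}{\cal M}(s)$.

The residue at (\ref{poles}) is $y^{w_j-w_N+k}$ times
\be
{\cal N}\,\Gamma(s)\int_0^\infty\frac{da}{a}\,a^{w_j+k}
\int\prod_{i<h}t_i^{w_i-1}dt_i
\prod_{\substack{h\leq i<N\\ i\neq j}}t_i^{w_i-w_j-k-1}dt_i\;
\Theta_h\,[t_j^k]\frac1{u^{d/2}f^{s}} ,
\label{res}
\ee
where $[t_j^k]$ takes the Taylor coefficient. For $j=N$ this symbol is omitted
and $\Gamma(s)$ is replaced by $(-1)^k/k!$. In the remaining case $h=N$, the
decay in (\ref{theta}) allows us to expand $e^{-yaf}$ directly for $y<1/B$.
This gives (\ref{res}) with $j=N$ again.

\step{(c) The coefficients.}
For a non-empty set $\gamma$ of ``hard'' lines, let $\Theta_\gamma$ be the part
of $\Theta$ due to non-zero modes supported in $\gamma$. Multiply the
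parameters of $\gamma$ by $\lambda$, leave the others alone, and expand:
\[
\lambda^{dL(\gamma)/2}\,
\big[U^{-d/2}e^{-W}\big]_{\alpha_\gamma\to\lambda\alpha_\gamma}
=\sum_{k\geq0}\lambda^kR_{\gamma,k}(\alpha).
\]
Define
\be
c_{\gamma,k}={\cal N}\int_0^\infty\prod_e\alpha_e^{\sigma_e-1}d\alpha_e\;
\Theta_\gamma\,R_{\gamma,k}.
\label{coef}
\ee
As usual in analytic regularization \cite{speer}, this is continued piece by
piece. A piece is specified by an ordering of the parameters in $\gamma$, an
ordering of the others, and the line $h$.

These pieces are exactly the residues (\ref{res}). Indeed, take
$\gamma=\{1,\dots,j\}$ with $j<N$, and use (\ref{sector}) with $t_j$ now
ranging over $(0,\infty)$. The scaling by $\lambda$ acts only on $t_j$, so
$R_{\gamma,k}$ selects the term $t_j^k$ in $u^{-d/2}e^{-\alpha_Nf}$. Trade
$t_j$ for $a=\alpha_Nt_h\cdots t_{N-1}$ and integrate over $\alpha_N$. The
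result is (\ref{res}). All these integrals converge together for an open set
of exponents, because the $w_i$ can be chosen independently. The case $j=N$ is
immediate.

Let $c_{\emptyset,0}$ be the $\omega=0$ term at $z=1$, and put
$c_{\emptyset,k}=0$ for $k>0$. Summing over sectors and over $h$ gives
\be
I(z)=\sum_\gamma z^{2w(\gamma)-2w(G)}H_\gamma(z^2),\qquad
H_\gamma(y)=\sum_{k\geq0}c_{\gamma,k}\,y^k .
\label{series}
\ee
This is the series of dimensional reduction. By the usual factorization of
Symanzik polynomials, $R_{\gamma,k}$ is a polynomial times
$(U_\gamma U_{G/\gamma})^{-d/2-2k}e^{-W_{G/\gamma}}$. So $c_{\gamma,k}$ is a
finite sum of products of a massless vacuum sum-integral for $\gamma$ and a
purely spatial integral for $G/\gamma$.

The functions $Dc_{\gamma,k}$ are entire in $(d,\sigma)$, and on each compact
set $K\subset\mathbb C^{N+1}$
\be
|Dc_{\gamma,k}|\leq A_KB^k,\qquad B\mbox{ independent of }K.
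\label{crude}
\ee
To see this, consider the factors in (\ref{res}).
\begin{itemize}
\item The integrals over $t_i$ with $i<h$, and over $a\leq1$, are continued by
partial integration using (\ref{theta}). They have simple poles at integer
values of $2w_i$ and $2w_j$. The number of derivatives required depends on $K$
but not on $k$.
\item The integrals with $i\geq h$ are continued by (\ref{cont}), with simple
poles at integer $w_i-w_j$. Cauchy's estimate bounds their effect, and that of
$[t_j^k]$ and of the derivatives, by $A_KB^k$.
\item The range $a\geq1$ gives $A_KB^kk!$. For $j<N$ the factorial is cancelled
by $|\Gamma(s)\sin2\pi s|\leq A_K2^k/k!$, and for $j=N$ by the explicit $1/k!$.
\end{itemize}
Each family of poles is removed by a different factor of $D$, which proves
(\ref{crude}). The term $c_{\emptyset,0}$ is treated in the same way, starting
from (\ref{sector}). By analytic continuation, (\ref{series}) holds for
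$0<y<1/B$ throughout $\Omega$.

\step{(d) Changing the dimension and exponents.}
The uniformity of $B$ has the following consequence.

\emph{Suppose that all the series $H_\gamma(z^2)$ converge for $|z|<R$ at each
point of a set $Z\subset\{D\neq0\}$, where $Z$ is either an open box in
$\mathbb R^{N+1}$ or a set of positive measure in $\mathbb C^{N+1}$. Then the
series $DH_\gamma(z^2)$ converge locally uniformly for $|z|<R$ and all complex
$(d,\sigma)$.}

We use four standard facts \cite{klimek}. Let $v_k$ be plurisubharmonic
functions on $\mathbb C^n$, locally uniformly bounded above, and let
$v=\limsup v_k$.
\begin{enumerate}
\item The upper semicontinuous regularization $v^*\geq v$ is plurisubharmonic
or identically $-\infty$, and it equals $v$ outside a pluripolar set.
\item A plurisubharmonic function bounded above on $\mathbb C^n$ is constant.
\item If $v\leq b<b'$ everywhere, then $v_k\leq b'$ on any given compact set
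for all large $k$ (Hartogs' lemma).
\item Neither kind of set $Z$ is pluripolar.
\end{enumerate}
Take $v_k=k^{-1}\ln|Dc_{\gamma,k}|$. By (\ref{crude}) we have $v^*\leq\ln B$,
so $v^*$ is constant. It equals $v$ at some point of $Z$, so the constant is at
most $-2\ln R$. Hartogs' lemma completes the proof.

Now let ${\cal S}_R$ be the region $0<|z|<R$ on the Riemann surface of $\ln z$.

\emph{The hypothesis above holds if $I(z)$ continues holomorphically to
${\cal S}_R$ for all $(d,\sigma)$ in some real open box in $\Omega$.}

Indeed, shrink the box so that $2w(\gamma)-2w(\gamma')\notin\mathbb Z$ whenever
$\gamma\neq\gamma'$. Apply (\ref{series}) to $I(e^{i\pi l}z)$ for
$l=0,\dots,2^N-1$ and small $z$. This is an invertible Vandermonde system for
the $2^N$ terms of (\ref{series}), so each $H_\gamma(z^2)$ continues to
${\cal S}_R$. It is a power series near $z=0$, and is therefore single-valued
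and holomorphic for $|z|<R$.

\step{(e) Position space.}
Let the ${\bf q}_v$ lie in $\mathbb R^{n_0}$ and put $n=n_0+V-1$. It remains to
continue $I(z)$ to ${\cal S}_{\omega_*/M}$ for real parameters with
\be
d>n,\qquad \nu_e:=\sigma_e-d/2>(g+1)/2 .
\label{range}
\ee
These lie in $\Omega$.

Place the vertices at ${\bf x}_v\in\mathbb R^n$, modulo translations, and let
${\bf x}_e$ be the difference of the ends of $e$. Let $\Xi$ be the square matrix
formed by the last $V-1$ components of the vectors ${\bf x}_v-{\bf x}_{v_0}$,
$v\neq v_0$. Then $d$-dimensional integration is integration with the positive
measure $d\mu={\rm const}\cdot|\det\Xi|^{d-n}d{\bf x}$: a linear change of
variables shows that Gaussian integrals with this measure take their
$d$-dimensional values. The contribution of one mode to (\ref{schw}) is
therefore
\be
I_\omega(z)=T^LP(\omega)\int d\mu\;e^{iz\sum_v{\bf q}_v\cdot{\bf x}_v}
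\prod_e\Delta_e(|{\bf x}_e|),
\label{pos}
\ee
where
\[
\Delta_e(X)=\frac{2^{1-\nu_e}E_e^{-2\nu_e}}{(4\pi)^{d/2}\Gamma(\sigma_e)}\,
k_{\nu_e}(E_eX),\qquad k_\nu(\zeta)=\zeta^\nu K_\nu(\zeta).
\]
On \emph{heavy} lines, those with $\omega_e\neq0$, we take the principal root
$E_e=(\omega_e^2+z^2m_e^2)^{1/2}$. On \emph{light} lines $E_e=zm_e$. For
$\nu>0$ the asymptotic and connection formulae for $K_\nu$ give
\be
|k_\nu(\zeta)|\leq A(1+|\zeta|)^\nu\times
\begin{cases}
e^{-\Re\zeta},&|\arg\zeta|\leq\pi/2,\\
e^{|\Re\zeta|},&\arg\zeta\mbox{ in any fixed bounded range.}
\end{cases}
\label{bessel}
\ee
As $z$ turns about the origin the light propagators start to grow. We shall
turn the large distances in the opposite direction while keeping the heavy
lines real. This is a form of exterior complex scaling \cite{simon}.

Fix $\omega\neq0$ and let ${\cal H}$ be its set of heavy lines. Call the
components of the graph formed by all the vertices and by ${\cal H}$
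\emph{clusters}. Conservation of frequency means that ${\cal H}$ has no bridge.

\emph{A cluster whose heavy lines have total length $\ell_A$ lies in a ball of
radius $\ell_A/4$.}

A connected bridgeless graph is built from one vertex by successively attaching
paths with both ends, possibly equal, in the part already built \cite{robbins}.
Suppose this part lies in the ball of radius $r$ about ${\bf c}$. Attach a path
of length $l$ whose midpoint by arc length is ${\bf o}$. Each point ${\bf x}$
of the path has $|{\bf x}-{\bf c}|+|{\bf x}-{\bf o}|\leq r+l/2$. So the path,
and also ${\bf c}$, lie within $r/2+l/4$ of ${\bf c}''=({\bf c}+{\bf o})/2$.
Choose ${\bf c}'$ within $l/4$ of ${\bf c}$ and within $r/2$ of ${\bf c}''$.
The ball of radius $r+l/4$ about ${\bf c}'$ contains both the old ball and the
path. The statement follows by induction.

\step{(f) Scale variables.}
Fix the relative positions inside each cluster $A$. Let ${\bf c}_A$ be the
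centre of its smallest enclosing ball, which lies in its convex hull. Give the
cluster the weight $r_A=\ell_A/4+1$, in any fixed unit of length. With
$\ell=\sum_{e\in{\cal H}}|{\bf x}_e|$, the total weight is
\be
r=\sum_Ar_A\leq\ell/4+V .
\label{r}
\ee

We parametrize the centres using the ball construction which Jerrard and
Sandier introduced for Ginzburg--Landau vortices \cite{js}. At ``time''
$\tau\geq1$, ball $A$ is the closed ball of radius $\tau r_A$ about
${\bf c}_A$. Whenever two balls meet, replace them by one of weight
$r_A+r_{A'}$ with centre $(r_A{\bf c}_A+r_{A'}{\bf c}_{A'})/(r_A+r_{A'})$. The
new ball contains the old ones at that time and at all later times. Repeat at
the same $\tau$ until the balls are disjoint, choosing among meeting pairs by a
fixed ordering of pairs of vertex sets. Then let $\tau$ grow again.

The mergers at $\tau_0=1$, if any, form stage $0$. Stages $i=1,\dots,p$ occur
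at times $1<\tau_1<\dots<\tau_p$ and contain $n_i\geq1$ mergers each. One ball
remains at the end. There are finitely many \emph{histories}, meaning lists of
mergers divided into stages.

For a merger in stage $i$ write ${\bf c}_A-{\bf c}_{A'}=\tau_i\boldsymbol\eta$.
For a fixed history these differences are Jacobi coordinates for the cluster
centres. We have $|\boldsymbol\eta|\leq r_A+r_{A'}$, with equality for the
first merger of each stage $i\geq1$.

\emph{The configurations with a given history form the product of a set of
$\boldsymbol\eta$'s with the whole range $1<\tau_1<\dots<\tau_p$.}

To prove this, start from one such configuration. Keep the $\boldsymbol\eta$'s
and replace the times by any $1<\tau_1'<\dots<\tau_p'$. Form the balls
prescribed by the old history. The bound on $|\boldsymbol\eta|$ shows that a
ball made in stage $i$ still contains its constituents for $\tau\geq\tau_i'$.

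We show by downward induction on $i$ that the balls present after stage $i$ are
disjoint for $\tau<\tau'_{i+1}$. If two of them end stage $i+1$ in the same
ball, their separation is a combination of the vectors of that stage. It has
been multiplied by $\tau'_{i+1}/\tau_{i+1}$, so it is at least
$\tau'_{i+1}(r_A+r_{A'})$. If they end that stage in different balls, these are
disjoint at time $\tau'_{i+1}$ by induction and contain the two in question.

The same two cases show that within each stage exactly the same pairs meet as
before. The construction therefore makes the same choices, as claimed.

Each ${\bf x}_v-{\bf c}_A$ is a combination of difference vectors inside its
cluster. Row operations therefore turn $\det\Xi$ into the determinant of these
internal vectors and the Jacobi vectors, and
\be
d\mu=d\mu_0\prod_{i=1}^p\tau_i^{n_id-1}d\tau_i .
\label{measure}
\ee
Here $d\mu_0$ is a measure on the internal coordinates and the
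$\boldsymbol\eta$'s. Its integral over the $\boldsymbol\eta$'s is at most a
constant times a power of $r$.

Let $r_{v,i}$ be the weight of the ball containing $v$ after stage $i$.
Following the centres of these nested balls, and measuring from the last one,
gives
\be
{\bf x}_v=\sum_{i=0}^p\tau_i\boldsymbol\xi_{v,i},\qquad
\sum_{i\leq j}|\boldsymbol\xi_{v,i}|\leq r_{v,j}-1,
\label{xv}
\ee
with real $\boldsymbol\xi_{v,i}$ independent of the times. If the ends of line
$e$ first share a ball after stage $j$, then
\be
{\bf x}_e=\sum_{i\leq j}\tau_i{\bf b}_i,\qquad
\sum_{i\leq j}|{\bf b}_i|\leq2r,\qquad
|{\bf b}_j|\geq2+\sum_{i<j}|{\bf b}_i|\quad\mbox{if }j\geq1 .
\label{xe}
\ee
The last inequality follows from (\ref{xv}), because the two balls were
disjoint before time $\tau_j$. Every heavy line has $j=0$.

\step{(g) Rotation of the contour.}
Let the $\tau_i$ be complex, with $1\leq|\tau_1|\leq\dots\leq|\tau_p|$. We claim
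that for $j\geq1$ the length $|{\bf x}_e|$ continues holomorphically to
$\tau_j\chi_e$, where
\be
\Re\chi_e\geq2,\qquad|\chi_e|\leq2r .
\label{chi}
\ee

Put ${\bf b}=\sum_{i<j}(\tau_i/\tau_j){\bf b}_i$ and
$\varrho=\sum_{i<j}|{\bf b}_i|$. Using Hermitian Euclidean Dirac matrices, form
${\sf Y}=(\gamma\cdot{\bf b}_j)(\gamma\cdot{\bf b})/|{\bf b}_j|$. This matrix
has norm at most $\varrho$ and normalized trace
$b_\parallel={\bf b}\cdot{\bf b}_j/|{\bf b}_j|$, and it obeys
${\sf Y}^2-2b_\parallel{\sf Y}+{\bf b}\cdot{\bf b}=0$. Both roots $\lambda_\pm$
of this quadratic are therefore eigenvalues, so $|\lambda_\pm|\leq\varrho$. Now
\[
\chi_e^2=({\bf b}_j+{\bf b})\cdot({\bf b}_j+{\bf b})
=(|{\bf b}_j|+\lambda_+)(|{\bf b}_j|+\lambda_-).
\]
Both factors lie in the disc of radius $\varrho$ about $|{\bf b}_j|$, which is
in the right half-plane. The image of such a disc under the logarithm is
convex, so the principal root $\chi_e$ lies in the same disc. Together with
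(\ref{xe}) this proves (\ref{chi}). The last inequality in (\ref{xe}) has room
to spare, so $\chi_e$ is holomorphic in a neighbourhood of the stated region.

Let ${\cal C}_\theta$ be the path on the surface of $\ln\tau$ which runs along
the unit circle from $1$ to $e^{-i\theta}$ and then radially to infinity. For a
fixed history, fixed internal coordinates and fixed $\boldsymbol\eta$'s, take
the $\tau$-integral in (\ref{pos}) and (\ref{measure}) with
$\tau_1,\dots,\tau_p$ ordered along ${\cal C}_\theta$. For $\arg z=\theta$ we
have the following bounds, up to powers of $r$ and $|\tau_p|$.
\begin{itemize}
\item A light line with $j=0$, or with $\tau_j$ on the arc, contributes at most
$e^{2r|z|m_e}$.
\item A light line with $\tau_j$ on the ray has $z\tau_j>0$, and contributes at
most $e^{-2|z|m_e|\tau_j|}$. If $p\geq1$, some light line has $j=p$, since $G$
is connected.
\item By (\ref{xv}), $|\Im(z{\bf x}_v)|\leq|z|r$. So the plane wave contributes
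at most $e^{|z|r\sum_v|{\bf q}_v|}$.
\end{itemize}

The integral thus converges, and it is holomorphic in a narrow sector about
$\arg z=\theta$. By Stokes' theorem it does not change when $\theta$ varies
slightly. Indeed, the integrand is a holomorphic $p$-form which decays
exponentially at infinity. The faces of the integration region move inside the
complex hypersurfaces $\tau_1=1$ and $\tau_i=\tau_{i+1}$, on which such a form
vanishes. We have therefore continued the $\tau$-integral to all $\arg z$. By
(\ref{r}) it is bounded, locally uniformly in $z$, by a constant times a power
of $1+\ell$ times
\be
e^{|z|M_{\cal H}\ell/2},\qquad
M_{\cal H}=\sum_{e\notin{\cal H}}m_e+\frac12\sum_v|{\bf q}_v| .
\label{growth}
\ee
The same bound holds when $p=0$ and there is nothing to integrate.

The heavy lines must overcome this growth. The line of largest mass in
${\cal H}$ lies on a cycle contained in ${\cal H}$. So (\ref{M}) gives
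$m_e^2+M_{\cal H}^2/4\leq M^2$ for every $e\in{\cal H}$. If $|z|M<\omega_*$,
then
\[
\Re E_e\geq\sqrt{\omega_e^2-|z|^2m_e^2}>|z|M_{\cal H}/2 .
\]
On compact subsets of ${\cal S}_{\omega_*/M}$ the margin is uniform in $\omega$,
and both $\Re E_e$ and $|E_e|$ are comparable to $|\omega_e|$. By
(\ref{bessel}), the product of the heavy propagators and (\ref{growth}) is then
at most $Ae^{-b\ell}\prod_{e\in{\cal H}}|\omega_e|^{-2\nu_e}$, with $b>0$.

This is integrable against any power of $1+\ell$, since $\ell$ is a norm on the
internal coordinates. Multiplied by $P(\omega)$, it is summable over modes by
(\ref{range}). Hence $I(z)$ is holomorphic on ${\cal S}_{\omega_*/M}$, and step
(d) applies. We arrive at the following result.

\step{Theorem.}
\emph{Let $I(z)$ be any sum-integral of the form (\ref{I}), and let $M$ be
given by (\ref{M}).}

\emph{1. The series $DH_\gamma(z^2)$, with coefficients (\ref{coef}), converge
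locally uniformly for all complex $d,\sigma$ and}
\be
|z|\,M<\omega_* .
\label{main}
\ee
\emph{For positive $z$ in this range, (\ref{series}) is an identity of
meromorphic functions of $(d,\sigma)$.}

\emph{2. Fix exponents with $\Re\sigma_e>0$, integers included, and put
$d=d_0-2\epsilon$ with $d_0$ arbitrary. Each Laurent coefficient in $\epsilon$
of the dimensionally regularized $I(z)$ is a finite sum of terms
$z^\lambda(\ln z)^l$ times a power series in $z^2$. All these series converge
in the range (\ref{main}).}

\medskip
Part 1 has been proved, since in $\Omega$ both sides of (\ref{series}) are
analytic in $z$. For part 2, replace every $\sigma_e$ by $\sigma_e+\eta$ and
take the coefficient of $\eta^0$. Near any point, $D$ is a non-vanishing
function times finitely many linear forms in $\epsilon$ and $\eta$, each of
which involves $\eta$. So this coefficient is meromorphic in $d$. It equals $I$
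for sufficiently negative $\Re d$, and hence it is the dimensionally
regularized integral. Its Laurent coefficients in $\epsilon$ are finite
combinations of Taylor coefficients of $DI$ in $(\epsilon,\eta)$. By part 1,
these have the stated form.

\medskip
For a single bosonic loop with $P=\omega^{2t}$, equation (\ref{coef}) gives
\[
c_{G,k}=\frac{2T(2\pi T)^{d+2t-2\sigma-2k}}{(4\pi)^{d/2}\Gamma(\sigma)}\,
\frac{(-m^2)^k}{k!}\,\Gamma(k+\sigma-d/2)\,\zeta(2k+2\sigma-2t-d).
\]
This is the formula of \cite{bed}, and (\ref{main}) becomes $m<2\pi T$.

\section{Example: Scalar Banana Diagram}

The range (\ref{main}) shrinks as lines are added, and this example shows that
it must. Take two vertices joined by $N=L+1\geq3$ bosonic lines, with masses
$m_1\leq\dots\leq m_N$, a common exponent $\sigma>0$, $P=1$ and no external
momentum. Let $\rho_*$ be the positive root of
\be
\sqrt{\omega_*^2+\rho^2m_1^2}+\sqrt{\omega_*^2+\rho^2m_2^2}
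=\rho\,(m_3+\dots+m_N),\qquad\omega_*=2\pi T,
\label{rho}
\ee
with $\rho_*=\infty$ if there is none.

\emph{The expansion converges for $|z|<\min(\rho_*,\omega_*/m_N)$. If
$\rho_*<\omega_*/m_N$, then for every $d_0>0$ the radius of convergence of its
$\epsilon^0$ term is exactly $\rho_*$.}

Here the radius means the smallest radius among the power series in part 2 of
the theorem, after like terms have been collected.

For this graph (\ref{pos}) is the familiar radial integral \cite{gkp}
\be
I_\omega(z)=T^L\frac{2\pi^{d/2}}{\Gamma(d/2)}\int_0^\infty dX\,X^{d-1}
\prod_e\Delta_e(X).
\label{radial}
\ee
For the moment take independent exponents in the range (\ref{range}). Let
$|z|=\rho<\omega_*/m_N$ and $x=|\Re z|$. On a heavy line
\[
(\Re E_e)^2\geq\omega_e^2-m_e^2\rho^2+2m_e^2x^2
\geq x^2(\omega_e^2/\rho^2+m_e^2).
\]
A light line grows at most like $e^{xm_eX}$, up to a power. So by
(\ref{bessel}) the integrals (\ref{radial}) converge, and can be summed, over
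any set of non-zero modes on which
\[
\Phi_\omega(\rho)=\sum_{e\in{\cal H}}
\Big(\sqrt{\omega_e^2/\rho^2+m_e^2}+m_e\Big)-\sum_{e=1}^Nm_e
\]
has a positive lower bound.

The function $\Phi_\omega$ decreases with $\rho$. Every non-zero mode has at
least two heavy lines. The minimum over modes is therefore attained exactly
when $\pm\omega_*$ flows through two lines of masses $m_1,m_2$ and all other
lines are light. Call these finitely many modes \emph{critical}. Their
$\Phi_\omega$ vanishes at $\rho_*$. Step (d) now proves the first statement.

Suppose that $\rho_*<\omega_*/m_N$. The non-critical modes have
$\inf\Phi_\omega(\rho')>0$ for some $\rho'>\rho_*$. Apply step (d), and the
proof of part 2, to the sum with the critical modes deleted. Its Laurent
coefficients are holomorphic on ${\cal S}_{\rho'}$, for every $d_0$ and
$\sigma$. For a common exponent the critical modes all contribute equally. It
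is thus enough to show that one of them is singular at $z_*=e^{i\pi}\rho_*$.

Split (\ref{radial}) at $X=1$. The series of $K_\nu$ shows that the part $X<1$
is meromorphic in $d$ and holomorphic in $z$ on ${\cal S}_{\omega_*/m_N}$. The
part $X>1$ is entire in $d$, so there we may put $d=d_0$. Near $z_*$ its
integrand behaves at large $X$ as a non-zero multiple of
$X^{\kappa-1}e^{-X\Sigma(z)}$, where
\[
\kappa=d_0+N\Big(\sigma-\frac{d_0+1}{2}\Big),\qquad
\Sigma(z)=E_1+E_2+z(m_3+\dots+m_N).
\]
The asymptotic form is uniform in a complex neighbourhood of $z_*$, and so may
be differentiated. Now $\Sigma(e^{i\pi}\rho)=\rho\,\Phi_\omega(\rho)$ is
positive for $\rho<\rho_*$ and has a simple zero at $\rho_*$. For any $l$ with
$\kappa+l>0$, the $l$-th derivative of the integral therefore diverges like
$\Sigma^{-\kappa-l}$ as $\rho\uparrow\rho_*$. This proves the second statement.
For $d_0=3$ and $\sigma=1$ the singularity has the form $\Sigma^{L-2}\ln\Sigma$.

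\medskip
For the sunset and the basketball ($N=3,4$), equation (\ref{rho}) has no root
with $\rho m_N\leq\omega_*$. Their expansions converge for arbitrary masses
below $2\pi T$. For equal masses and $L\geq4$, equation (\ref{rho}) gives
instead the exact radius
\be
m=\frac{4\pi T}{\sqrt{(L+1)(L-3)}}<2\pi T .
\label{exact}
\ee
The general bound (\ref{main}) guarantees $m<4\pi T/\sqrt{(L-1)^2+4}$, and its
ratio to (\ref{exact}) tends to one as $L\to\infty$. Moreover, let
$m_3=\dots=m_N=m$ and $m_1=m_2\to0$. For each $L\geq4$, both $\rho_*$ and
$\omega_*/M$ then tend to $2\omega_*/((L-1)m)$. So at no loop order $L\geq4$
can $\omega_*$ in (\ref{main}) be replaced by a larger multiple of $\omega_*$.

\medskip
The example also limits the radius for other graphs. Let $G$ be a bosonic
vacuum graph with $P=1$. Take a cut which divides it into two connected halves,
and compute $\rho_*$ from the masses of the cut lines.

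\emph{If $\rho_*\max_em_e<\omega_*$, then for almost all complex $(d,\sigma)$
some series $H_\gamma(z^2)$ of $G$ has radius at most $\rho_*$.}

Otherwise, by step (d), all the $DH_\gamma$ would converge in a common disc
$|z|<\rho'$, with $\rho'>\rho_*$, for all parameters. Take $d=3$. Put
$\sigma_e=0$ on a spanning tree of each half, and $\sigma_e=\sigma$ on the
other lines, with $\sigma-3/2$ a large integer. The momentum integral (\ref{I})
is holomorphic in the exponents on a convex set which contains this point and
meets $\Omega$. As in the proof of part 2, its value at this point would
continue to ${\cal S}_{\rho'}$. But that value is the banana diagram of the
cut, multiplied by tadpoles proportional to
$\sum_\omega(\omega^2+z^2m_e^2)^{3/2-\sigma}$. The tadpoles are regular and
positive at $z_*$, where the banana diagram is singular. This is a
contradiction.

In $\phi^4$ theory, for instance, a vacuum graph has $2L-2$ lines. For
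$L\geq3$, (\ref{main}) gives convergence of every such graph when
$m<2\pi T/(L-1)$. On the other hand, a ladder whose inner rungs are doubled and
whose two end rungs are tripled is a $\phi^4$ graph with a cut of $L+1$ lines.
Such a ladder exists for each odd $L\geq5$, and for almost all $(d,\sigma)$ its
radius is at most (\ref{exact}).

\section{Summary}

The high-temperature expansion of a massive diagram with any number of loops
can be used as follows.

(i) For each set $\gamma$ of hard lines, expand the integrand as in
(\ref{coef}). The coefficients are the residues of the Mellin transform
(\ref{mellin}). They factorize into massless sum-integrals and purely spatial
integrals.

(ii) Compute $M$ from (\ref{M}). If $M<2\pi T$, or $M<\pi T$ when fermions are
present, the series (\ref{series}) at $z=1$ sums to the diagram. No
exponentially small terms are left over. The error after $k$ terms is
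${\cal O}(x^{2k})$ for every $x>M/\omega_*$.

(iii) Remove the regulators term by term. Colliding poles produce the
ultraviolet divergences and the logarithms, and the range of convergence is not
reduced.

The shrinking of this range at high loop order has a simple origin. When $m$ is
continued to $-m$, several static lines can balance the energy of two
non-static ones, as in (\ref{rho}). Hence no fixed positive value of $m/T$ lies
in the range of convergence of all diagrams.

These results concern individual diagrams and do not address the sum of
perturbation theory. Exactly massless bosonic lines and non-zero external
frequencies are not covered, and the exact radius for a general graph remains
open.

\end{document}
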